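\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Recurrences and the normal approximation of descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof that the standardized number of descents of a random permutation is within $C/\sqrt{n}$ of the normal law in Kolmogorov distance. The distribution function of the number of descents satisfies a two-term recurrence which contracts errors in $\ell^1$, and a single Taylor expansion shows that the normal distribution function nearly satisfies the same recurrence. No limit theorem, characteristic function, smoothing inequality or moment calculation is used. The argument also gives a bound in total variation and applies to signed permutations.
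\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A descent of a permutation $\pi$ in the symmetric group $S_n$ is an index $i$ with $\pi(i)>\pi(i+1)$. We write $D_n$ for the number of descents when $\pi$ is drawn uniformly.

A uniform element of $S_n$ is obtained from a uniform element of $S_{n-1}$, written as a word, by placing the letter $n$ in one of the $n$ gaps at random. The number of descents does not change if the gap is the last one or lies between the two letters of a descent. Every other gap raises it by one. So, given $D_{n-1}=d$,
\begin{equation}\label{insert}
D_n=
\begin{cases}
d, & \text{with prob. } \frac{d+1}{n},\\[3pt]
d+1, & \text{with prob. } 1-\frac{d+1}{n}.
\end{cases}
\end{equation}
From this rule and calculus alone, we prove the following result, which is Theorem 1.1 of \cite{Oz}.

\begin{theorem}\label{main}
Denote the standard normal distribution function by $\Phi$. There is an absolute constant $C$ such that, for every $n\geq 1$,
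\begin{equation*}
\sup_{x\in\mathbb{R}}\left|\mathbf{P}\left(\frac{D_n-\frac{n-1}{2}}{\sqrt{\frac{n+1}{12}}}\leq x\right)-\Phi(x)\right|\leq\frac{C}{\sqrt{n}}.
\end{equation*}
\end{theorem}

Earlier proofs are surveyed in \cite{CD} and \cite{HCD}. The two shortest are reductions to independent summands. Tanny \cite{T} showed that $D_n$ is distributed as the integer part of a sum of $n$ independent uniform variables on $[0,1]$. The Eulerian polynomials are real-rooted \cite{Fr}, so $D_n$ is also distributed as a sum of independent Bernoulli variables; see \cite{Ha,Pit}. In both cases the rate is then supplied, with an explicit constant, by the Berry-Esseen theorem, whose standard proofs use Fourier analysis with a smoothing inequality, or Stein's method \cite{V}. Other approaches use generating functions \cite{B}, local dependence \cite{CS} and exchangeable pairs \cite{F}. Starting from \eqref{insert}, Mann \cite{M} and Garet \cite{G} obtain asymptotic normality by the method of moments. \"Ozdemir \cite{Oz} turns \eqref{insert} into a martingale and obtains the rate by extending a general theorem of Bolthausen \cite{Bh}; that extension is neither used nor reproved here.

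Our proof needs no representation by independent variables and no general theorem on normal approximation. We substitute the normal distribution function into the recurrence and add up the errors. This plan is the familiar one of consistency and stability for difference schemes \cite{LR}, and comparing with the normal law one step at a time by Taylor's formula goes back to Lindeberg \cite{L}. Closer to our subject, Giladi and Keller \cite{GK} derive asymptotics of the Eulerian numbers from their recurrence by matched expansions, and Knape and Neininger \cite{KN} treat urn models by contraction in probability metrics. The point of the present argument is to measure the error of the distribution function in $\ell^1$ over the integers. This norm contracts, and it dominates each individual error, so nothing has to be smoothed.

Section \ref{Rec} derives the recurrence and states the one estimate that we need. Theorem \ref{main} is deduced in Section \ref{Rate}. Section \ref{App} records two by-products, and the estimate is proved in Section \ref{Pf}. The letter $C$ denotes absolute constants whose values may change from line to line.

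\section{Recurrence relations}\label{Rec}

Put $\sigma_n=\sqrt{(n+1)/12}$. For integers $k$, we compare
\begin{equation*}
F_n(k)=\mathbf{P}(D_n<k)\qquad\text{and}\qquad G_n(k)=\Phi\left(\frac{k-n/2}{\sigma_n}\right).
\end{equation*}
Let $n\geq 2$. The event $D_n<k$ occurs exactly when either $D_{n-1}<k-1$, or $D_{n-1}=k-1$ and the insertion adds no descent. By \eqref{insert}, the second alternative has probability $\frac{k}{n}\big(F_{n-1}(k)-F_{n-1}(k-1)\big)$. Hence
\begin{equation}\label{exact}
F_n(k)=\frac{k}{n}F_{n-1}(k)+\frac{n-k}{n}F_{n-1}(k-1),
\end{equation}
which is the classical recurrence for the Eulerian numbers in summed form. The amount by which $G_n$ fails to satisfy it is
\begin{equation}\label{defect}
r_n(k):=\frac{k}{n}G_{n-1}(k)+\frac{n-k}{n}G_{n-1}(k-1)-G_n(k).
\end{equation}

\begin{lemma}\label{taylor}
For all $n\geq 2$, we have $\sum_{k}|r_n(k)|\leq Cn^{-3/2}$.
\end{lemma}

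The lemma concerns only the function $\Phi$. Its proof is the Taylor expansion in Section \ref{Pf}.

\section{Rate of convergence}\label{Rate}

The contraction comes from the following observation. A given value $F_{n-1}(j)$ enters \eqref{exact} for $k=j$ and for $k=j+1$, and its two coefficients add up to only
\begin{equation}\label{weights}
\frac{j}{n}+\frac{n-j-1}{n}=\frac{n-1}{n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\begin{equation*}
\varepsilon_n(k)=|F_n(k)-G_n(k)|\qquad\text{and}\qquad\delta_n=\sum_{0<k<n}\varepsilon_n(k).
\end{equation*}
We have $F_n(k)=0$ for $k\leq 0$ and $F_n(k)=1$ for $k\geq n$. Since $n/(2\sigma_n)\geq\sqrt{n}$, it follows that
\begin{equation}\label{tail}
\varepsilon_n(k)\leq\Phi(-\sqrt{n})\leq e^{-n/2}\qquad\text{if } k\leq 0\text{ or } k\geq n.
\end{equation}
By \eqref{exact} and \eqref{defect}, for $0<k<n$,
\begin{equation*}
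\varepsilon_n(k)\leq\frac{k}{n}\,\varepsilon_{n-1}(k)+\frac{n-k}{n}\,\varepsilon_{n-1}(k-1)+|r_n(k)|.
\end{equation*}
Sum over these $k$. Each term of $\delta_{n-1}$ receives the total weight \eqref{weights}. The two remaining terms, $\varepsilon_{n-1}(0)$ and $\varepsilon_{n-1}(n-1)$, have weight at most $1$ and are covered by \eqref{tail}. With Lemma \ref{taylor}, we get
\begin{equation*}
\delta_n\leq\frac{n-1}{n}\,\delta_{n-1}+2e^{-(n-1)/2}+Cn^{-3/2}.
\end{equation*}
Thus $n\delta_n\leq(n-1)\delta_{n-1}+Cn^{-1/2}$ for all $n\geq 2$, which telescopes to
\begin{equation}\label{l1}
\delta_n\leq\frac{1}{n}\left(\delta_1+C\sum_{m=2}^{n}\frac{1}{\sqrt{m}}\right)\leq\frac{C}{\sqrt{n}}.
\end{equation}
Together with \eqref{tail}, this shows that $\varepsilon_n(k)\leq C/\sqrt{n}$ for every integer $k$.

Finally, given $x\in\mathbb{R}$, let $t=\frac{n-1}{2}+\sigma_n x$ and $k=\lfloor t\rfloor+1$. Then $\mathbf{P}(D_n\leq t)=F_n(k)$, and $(k-n/2)/\sigma_n$ is within $1/(2\sigma_n)$ of $x$. As $0\leq\Phi'\leq 1$,
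\begin{equation*}
|\mathbf{P}(D_n\leq t)-\Phi(x)|\leq\varepsilon_n(k)+\frac{1}{2\sigma_n}\leq\frac{C}{\sqrt{n}}.\qedhere
\end{equation*}
\end{proof}

\section{Applications}\label{App}

Neither of the following is needed for Theorem \ref{main}.

\subsection{Total variation}
Let $N_n$ be a normal variable with mean $\frac{n-1}{2}$ and variance $\sigma_n^2$, rounded to the nearest integer, so that $\mathbf{P}(N_n<k)=G_n(k)$. Since $\sigma_n\leq\sqrt{n}$, we have $\Phi(-\sqrt{n}-j/\sigma_n)\leq e^{-n/2-j}$ for $j\geq 0$. Therefore \eqref{l1} gives
\begin{equation*}
\frac12\sum_{k\in\mathbb{Z}}|\mathbf{P}(D_n=k)-\mathbf{P}(N_n=k)|\leq\sum_{k\in\mathbb{Z}}\varepsilon_n(k)\leq\delta_n+2\sum_{j\geq 0}e^{-n/2-j}\leq\frac{C}{\sqrt{n}}.
\end{equation*}
Fulman and R\"ollin \cite{FR} prove a bound of this order by Stein's method, with explicit constants and with a translated Poisson variable in place of $N_n$.

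\subsection{Signed permutations}
Let $B_n$ be the number of descents of the word $0\,\pi(1)\cdots\pi(n)$, where $\pi$ is a uniform signed permutation. There are $2n$ ways to insert $n$ or $-n$ to the right of the initial $0$. The number of descents is unchanged if either letter goes inside a descent or if $n$ goes last, and otherwise it increases by one. Given $B_{n-1}=d$, it is therefore unchanged with probability $(d+\frac12)/n$.

It follows that $F_n(k)=\mathbf{P}(B_n<k)$ satisfies \eqref{exact} and \eqref{tail} for $k\in\mathbb{Z}+\frac12$, with the same $G_n$. The proof of Lemma \ref{taylor} applies to these $k$ without change. So does the proof of \eqref{l1}, where the two remaining terms are now $\varepsilon_{n-1}(-\frac12)$ and $\varepsilon_{n-1}(n-\frac12)$. Taking $t=\frac{n}{2}+\sigma_n x$ and $k=\lfloor t\rfloor+\frac12$ in the last step, we obtain
\begin{equation*}
\sup_{x\in\mathbb{R}}\left|\mathbf{P}\left(\frac{B_n-n/2}{\sigma_n}\leq x\right)-\Phi(x)\right|\leq\frac{C}{\sqrt{n}}.
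\end{equation*}

\section{Proof of Lemma \ref{taylor}}\label{Pf}

Set $h=\sqrt{3/n}<2$ and $u=(2k-n)h$. Then
\begin{equation*}
\frac{k}{n}=\frac12+\frac{uh}{6},\qquad\sigma_{n-1}=\frac{1}{2h},\qquad\sigma_n=\frac{\sqrt{1+h^2/3}}{2h},
\end{equation*}
so that $r_n(k)=R(u,h)$, where
\begin{equation*}
R(u,h)=\left(\frac12+\frac{uh}{6}\right)\Phi(u+h)+\left(\frac12-\frac{uh}{6}\right)\Phi(u-h)-\Phi\left(\frac{u}{\sqrt{1+h^2/3}}\right).
\end{equation*}
We regard $R$ as a smooth function of two real variables and expand it about $h=0$ with $u$ fixed. It is even in $h$, and $R(u,0)=0$. Write $\varphi=\Phi'$. The expressions
\begin{equation*}
\frac{\Phi(u+h)+\Phi(u-h)}{2},\qquad\frac{uh}{6}\big(\Phi(u+h)-\Phi(u-h)\big),\qquad-\Phi\left(\frac{u}{\sqrt{1+h^2/3}}\right)
\end{equation*}
add up to $R$, and their coefficients of $h^2$ add up to
\begin{equation*}
\frac12\varphi'(u)+\frac{u}{3}\varphi(u)+\frac{u}{6}\varphi(u)=0,
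\end{equation*}
because $\varphi'(u)=-u\varphi(u)$. Hence $R$ and its first three derivatives in $h$ vanish at $h=0$.

The factors $\frac12\pm\frac{uh}{6}$ are linear in $h$, so $\Phi$ is differentiated at least once in every term of $\partial_h^4R$. This derivative is therefore a finite sum of terms $c(h)\,u^j\varphi(w)$, where $c$ is continuous, $j\geq 0$ is an integer, and $w$ is one of $u+h$, $u-h$ and $u/\sqrt{1+h^2/3}$. For $0\leq h\leq 2$, each $c$ is bounded and $|w|\geq|u|/2-2$, so the decay of $\varphi$ gives $|\partial_h^4R(u,h)|\leq Ce^{-|u|}$. By Taylor's theorem,
\begin{equation*}
|R(u,h)|\leq Ch^4e^{-|u|}\qquad\text{for all } u\in\mathbb{R}\text{ and } 0\leq h\leq 2.
\end{equation*}
As $k$ varies, the points $u=(2k-n)h$ are spaced $2h$ apart. Summing a geometric series on each side of $0$, we conclude that
\begin{equation*}
\sum_k|r_n(k)|\leq Ch^4\cdot\frac{2}{1-e^{-2h}}\leq Ch^3\leq Cn^{-3/2}.
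\end{equation*}
This proves the lemma. \qed

\end{document}
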